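\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[ruled,vlined,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ILP}{\mathrm{ILP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vp}{\mathbf{p}}
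\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vmu}{{\bm{\mu}}}
\newcommand{\vnu}{{\bm{\nu}}}
\newcommand{\vbeta}{{\bm{\beta}}}
\newcommand{\vgamma}{{\bm{\gamma}}}
\newcommand{\vlambda}{{\bm{\lambda}}}

\title{A Fixed-Parameter Algorithm for Counting Solutions\\ to Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\in\{-\Delta,\ldots,\Delta\}^{m\times n}$ have rank $m$ and let $\vb\in\Z^m$. We count the nonnegative integer solutions of $A\vx=\vb$ with $n^2\cdot\Oh(N\Delta/\sqrt m)^m$ arithmetic operations, where $N\le\min\{n,(2\Delta+1)^m\}$ is the number of distinct columns of $A$. Hence the problem is fixed-parameter tractable in $m$ and $\Delta$. The previous bound, due to Dadush, D\"urr, Hamm, Schmidt and W\k{e}grzycki, is $\Oh(n\Delta)^m$ up to logarithmic factors. For $0/1$ matrices our bound is $\Oh(n^2 2^{m^2})$, and we show that $m^2$ cannot be replaced by $m^{2-\eps}$ unless the Satisfiability Hypothesis fails.
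\end{abstract}

\section{Introduction}

Counting the feasible points of an integer program is a basic task in discrete optimization and enumerative combinatorics. Given $A\in\{-\Delta,\ldots,\Delta\}^{m\times n}$ and $\vb\in\Z^m$, we ask for the size, possibly infinite, of
\[
\ILP(A,\vb)\coloneqq\{\vx\in\Z^n_{\ge0}: A\vx=\vb\}.
\]
We assume that $A$ has rank $m$, since Gaussian elimination removes dependent rows. We write $N$ for the number of distinct columns of $A$, $D$ for the largest absolute value of an $m\times m$ minor of $A$, and $|I|$ for the input size. Note that $N\le\min\{n,(2\Delta+1)^m\}$, and that $D\le(\sqrt m\Delta)^m$ by Hadamard's inequality.

Deciding whether $\ILP(A,\vb)$ is empty is fixed-parameter tractable in $m$ and $\Delta$. Following Papadimitriou~\cite{Pap} and Eisenbrand and Weismantel~\cite{EW}, Jansen and Rohwedder~\cite{JR} solved it in time $\Oh(m\Delta)^m\cdot\poly(|I|)$. In this problem repeated columns can be discarded, so in effect $n=N$. For counting they cannot, because every copy of a column changes the answer.

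Indeed, the exponent of $n$ grows with $m$ in all the general bounds for counting that we know of. Barvinok's algorithm~\cite{Bar} is polynomial when the dimension is fixed. Gribanov and Malyshev~\cite{GM} gave an algorithm that is polynomial in $n$ and $D$ for fixed $m$. It was improved in~\cite{GSMZ} and then by Dakhno et al.~\cite{Dak}, who use
\begin{equation}\label{eq:dakhno}
\Oh(n/m)^{2m}\cdot n^3D^3
\end{equation}
arithmetic operations. Recently Dadush, D\"urr, Hamm, Schmidt and W\k{e}grzycki~\cite{DDHSW} obtained
\begin{equation}\label{eq:ddhsw}
\Oh(n\Delta)^m\cdot\log(n\Delta)\log(n\Delta\norm{\vb}_\infty)
\end{equation}
operations by repeatedly halving $\vb$. We show that $n^m$ can be replaced by $n^2N^m$.

\begin{theorem}\label{thm:main}
A deterministic algorithm computes $|\ILP(A,\vb)|$ with
\[
\poly(m)\cdot n^2\binom Nm D\;\le\; n^2\cdot\Oh\!\left(\frac{N\Delta}{\sqrt m}\right)^{m}
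\]
arithmetic operations.\footnote{The operations are addition, subtraction, multiplication, division with remainder and comparison of integers. All integers have $\Oh\big(n(m\log(2n\Delta)+\log(1+\norm{\vb}_\infty))\big)$ bits; see the end of Section~\ref{sec:general}.} In particular, $\Oh\big(n^2\Delta^m(2\Delta+1)^{m^2}\big)$ operations suffice, and counting is fixed-parameter tractable in $m$ and $\Delta$.
\end{theorem}

The number of operations does not depend on $\vb$. The bound improves on~\eqref{eq:dakhno} for all values of the parameters, and it is linear in $D$. Compared with~\eqref{eq:ddhsw}, it lowers the exponent of $n$ from $m$ to $2$ when $m$ and $\Delta$ are parameters. It also helps when no column is repeated: for $m\ge\log_2n$ it reads $\Oh(N\Delta/\sqrt m)^m$, which saves a factor $m^{m/2}$ and both logarithms. The bound~\eqref{eq:ddhsw} can be the smaller one only if $(n\sqrt m/N)^m\le2^{\Oh(m)}n^2$. This happens, for example, when $m$ is constant and all columns are distinct, and in that case we lose at most a factor $\Oh(n^2)$.

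For $0/1$ matrices we have $N\le2^m$, so Theorem~\ref{thm:main} gives $\Oh(n^22^{m^2})$ operations, whereas feasibility takes time $2^{\Oh(m\log m)}\poly(|I|)$. Our second result indicates that this gap is inherent. The \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH} states that for no $\delta>0$ can CNF-SAT on inputs of length $L$ be decided in time $\Oh(2^{L^{1-\delta}})$. It is weaker than the Exponential Time Hypothesis and is not affected by the recently reported refutations of the latter; see~\cite{MIT,Mol}.

\begin{theorem}\label{thm:lower}
Let $0<\eps<1$. If $|\ILP(A,\vb)|$ can be computed in time $2^{\Oh(m^{2-\eps})}\poly(|I|)$ for all $A\in\{0,1\}^{m\times n}$, then 3-SAT with $s$ clauses can be decided in time $2^{\Oh(s^{1-\eps/2}\log^2s)}$, and SH fails.
\end{theorem}

Our algorithm keeps $\vb$ fixed and inserts the copies of the columns one at a time. It maintains a table of at most $\binom NmD$ weighted counts. Several of its ingredients are known. Moving a finite vector of values through parameter space by contiguity relations is the idea of the holonomic gradient method (see~\cite{TGKT}). The two recurrences we use are analogues of those in Casale's method of moments for queueing networks~\cite{Cas}. Lattice points of a generically shifted zonotope appear as initial data for counting functions in the work of Dahmen and Micchelli~\cite{DM}. Deforming the count in a generic direction is a step of Barvinok's algorithm~\cite{Bar}. What we add is a choice of table for which the update equations split into disjoint cycles, each of which can be solved for every $A$ and $\vb$. The lower bound combines polynomial interpolation~\cite{Val} with the idea of routing a sparse formula through a fixed network~\cite{Marx}.

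\paragraph{Organization and Exposition.}
Section~\ref{sec:pointed} contains the algorithm for pointed matrices. These include the packing case, and all the main ideas appear there. Section~\ref{sec:general} reduces the general case to the pointed one and bounds the size of the numbers. Section~\ref{sec:lower} proves the lower bound and can be read independently.

\section{Pointed ILP}\label{sec:pointed}

Call $A$ \emph{pointed} if $A\vx=\zero$ and $\vx\ge\zero$ imply $\vx=\zero$. In that case $\{\vx\ge\zero:A\vx=\vp\}$ is bounded for every $\vp$.

Let $\va_1,\ldots,\va_N$ be the distinct columns of $A$ and let $M$ be the matrix they form. Let $\vn\in\Z^N_{\ge1}$ list their multiplicities in $A$. Sorting the columns finds $M$ and $\vn$ with $\Oh(mn\log n)$ operations. For $S\subseteq[N]=\{1,\ldots,N\}$, we write $M_S$ for the submatrix with columns in $S$ and $\one_S$ for the indicator vector of $S$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ by $S+i$ and $S-i$.

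A \emph{basis} is an $m$-set $B\subseteq[N]$ with $\det M_B\ne0$. An \emph{extended basis} is an $(m+1)$-set that contains a basis. If $S$ is an extended basis, then by Cramer's rule the kernel of $M_S$ is spanned by a vector $\vg^S$ with entries $g^S_i=\pm\det M_{S-i}$. Thus $g^S_i\ne0$ if and only if $S-i$ is a basis. Vectors indexed by $S$ are padded with zeros when needed. Enumerating all bases and extended bases yields $D$ and all $\vg^S$ with $\poly(m)\cdot N\binom Nm$ operations.

\begin{lemma}\label{lem:pointed}
If $A$ is pointed, then $|\ILP(A,\vb)|$ can be computed with $\poly(m)\cdot n^2\binom NmD$ arithmetic operations.
\end{lemma}

\begin{proof}
We begin by attaching a generic weight to each distinct column.

\begin{claim}\label{clm:weights}
With $\poly(m)\cdot N\binom Nm$ operations we can find $\vc\in\{0,\ldots,N^m\}^N$ such that $\langle\vc,\vg^S\rangle\ne0$ for every extended basis $S$.
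\end{claim}
\begin{claimproof}
Choose $c_1,c_2,\ldots$ in this order. When choosing $c_j$, consider the sets $S$ for which $j$ is the largest index in $\supp\vg^S$. There are at most $\binom{N-1}m$ of them, and each forbids at most one value. Take the least nonnegative integer that is not forbidden.
\end{claimproof}

Let $t$ be a formal variable and put $y_j\coloneqq1+c_jt$. This is a unit of $\Z[[t]]$, and multiplying or dividing by it modulo $t^k$ takes $\Oh(k)$ operations. For $\vgamma\in\Z^N$ we have
\[
\vy^{\vgamma}\coloneqq\prod_jy_j^{\gamma_j}\equiv1+\langle\vc,\vgamma\rangle t\pmod{t^2}.
\]
For $\vnu\in\Z^N_{\ge0}$ and $\vp\in\Z^m$ define the polynomial
\[
f_{\vnu}(\vp)\coloneqq\sum_{\vx\in\ILP(M,\vp)}\vy^{\vx}\prod_{j=1}^N\binom{x_j+\nu_j-1}{x_j}\;\in\;\Z[t].
\]
Here $\binom uk=u(u-1)\cdots(u-k+1)/k!$, so for $\nu_j=0$ the $j$-th factor is $1$ if $x_j=0$ and $0$ otherwise. The $j$-th factor counts the ways to split $x_j$ among $\nu_j$ copies of $\va_j$. Hence $|\ILP(A,\vb)|$ is the constant term of $f_{\vn}(\vb)$.

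\begin{claim}\label{clm:recurrences}
For all $\vnu\in\Z^N_{\ge0}$, $\vp\in\Z^m$ and $i\in[N]$,
\begin{align}
f_{\vnu+\ve_i}(\vp)&=y_i\,f_{\vnu+\ve_i}(\vp-\va_i)+f_{\vnu}(\vp),\label{eq:pascal}\\
\sum_{l=1}^N\nu_l\,f_{\vnu+\ve_l}(\vp)\,\va_l&=f_{\vnu}(\vp)\,(\vp+M\vnu).\label{eq:moment}
\end{align}
\end{claim}
\begin{claimproof}
Equation~\eqref{eq:pascal} is Pascal's rule applied to the $i$-th factor. For~\eqref{eq:moment} we use
\[
\nu\binom{x+\nu}{x}=(x+\nu)\binom{x+\nu-1}{x}\qquad(x,\nu\in\Z_{\ge0}).
\]
It shows that $\nu_lf_{\vnu+\ve_l}(\vp)$ is the sum defining $f_{\vnu}(\vp)$ with the term of $\vx$ multiplied by $x_l+\nu_l$. Multiply by $\va_l$, sum over $l$, and use $M\vx=\vp$.
\end{claimproof}

Next we choose the right-hand sides that the table will store. Fix a basis $B_0$ and put
\[
\eta\coloneqq\frac1{D+2},\qquad \vbeta\coloneqq\vb+M_{B_0}(\eta,\eta^2,\ldots,\eta^m)^{\top}.
\]
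The \emph{window} of a basis or extended basis $S$ is
\[
W_S\coloneqq\{\vp\in\Z^m:\ \vbeta-\vp\in M_S[0,1]^S\}.
\]
By definition, $\vb\in W_{B_0}$, and $W_B\subseteq W_S$ whenever $B\subseteq S$.

\begin{claim}\label{clm:generic}
Let $B$ be a basis. For every $\vp\in\Z^m$, no coordinate of $M_B^{-1}(\vbeta-\vp)$ is an integer. The window $W_B$ contains exactly one point of each coset of $M_B\Z^B$ in $\Z^m$, so $|W_B|\le D$.
\end{claim}
\begin{claimproof}
Let $\psi$ be a row of the integer matrix $\det(M_B)M_B^{-1}$, viewed as a linear form. Then
\[
\psi(\vbeta-\vp)=\psi(\vb-\vp)+\sum_{l=1}^md_l\eta^l,
\]
where $d_l\in\Z$ is the value of $\psi$ on the $l$-th column of $M_{B_0}$. Cramer's rule gives $|d_l|\le D$, and some $d_l$ is nonzero because $M_{B_0}$ is invertible. Since $D\sum_{l\ge1}\eta^l=D/(D+1)<1$, the sum $\sum_ld_l\eta^l$ has absolute value less than $1$. For the same reason its first nonzero term outweighs all later ones, so the sum is not zero. Thus $\psi(\vbeta-\vp)$ is not an integer, and neither is its quotient by $\det M_B$.

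It follows that $\vp+M_B\lfloor M_B^{-1}(\vbeta-\vp)\rfloor$ is the only point of $W_B$ in the coset of $\vp$.
\end{claimproof}

The Hermite normal form of $M_B$ can be computed modulo the determinant with $\poly(m)\log(2D)$ operations~\cite{DKT}. It lets us list $W_B$, and find the position of a given point in the list, with $\poly(m)$ operations per point.

For $\vmu\in\Z^N_{\ge0}$, our table is
\[
T_{\vmu}\coloneqq\big(f_{\vmu+\one_B}(\vp):\ B\text{ a basis},\ \vp\in W_B\big).
\]
We will pass from $T_{\vmu}$ to $T_{\vmu+\ve_j}$ through the windows of extended bases. The key fact is that each such window is a disjoint union of cycles whose steps are columns of $M$.

\begin{claim}\label{clm:cycles}
Let $S$ be an extended basis and $\vg=\vg^S$. Then $|W_S|\le(m+1)D$. Moreover, there is a permutation $\sigma$ of $W_S$ such that every $\vp\in W_S$ has an index $i=i(\vp)\in S$ with
\begin{enumerate}
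\item $g_i>0$ and $\sigma(\vp)=\vp+\va_i\in W_{S-i}$, or
\item $g_i<0$, $\vp\in W_{S-i}$ and $\sigma(\vp)=\vp-\va_i$.
\end{enumerate}
Given the windows of the bases, the cycles of $\sigma$ can be listed with $\poly(m)\cdot D$ operations.
\end{claim}
\begin{claimproof}
For $\vp\in W_S$, the set $\{\vlambda\in\R^S:M_S\vlambda=\vbeta-\vp\}$ is a line with direction $\vg$ that meets the cube $[0,1]^S$. Let $\vlambda$ be its last point in the cube when we move in direction $\vg$. There is an index $i$ such that either $g_i>0$ and $\lambda_i=1$, or $g_i<0$ and $\lambda_i=0$. The set $S-i$ is a basis, and the other coordinates of $\vlambda$ form the vector $M_{S-i}^{-1}(\vbeta-\vp-\lambda_i\va_i)$. By Claim~\ref{clm:generic} none of them is an integer. Hence $i$ is unique, and $\vp+\lambda_i\va_i\in W_{S-i}$.

Set $i(\vp)\coloneqq i$ and $\sigma(\vp)\coloneqq\vp+\sgn(g_i)\va_i$. The point $\vlambda'\coloneqq\vlambda-\sgn(g_i)\ve_i$ lies in the cube and satisfies $M_S\vlambda'=\vbeta-\sigma(\vp)$. So $\sigma(\vp)\in W_S$, and one of the two alternatives holds. Moving from $\vlambda'$ in direction $-\vg$ leaves the cube at once, so $\vlambda'$ is the first point in the cube of the line of $\sigma(\vp)$. Its only integer coordinate is the $i$-th one. Therefore $\sigma(\vp)$ determines $i$, and hence $\vp$. Thus $\sigma$ is injective, and it is a permutation because $W_S$ is finite.

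We have also shown that $W_S$ is the union of the sets $W_{S-i}-\va_i$ with $g_i>0$ and the sets $W_{S-i}$ with $g_i<0$. This gives the size bound and a way to list $W_S$. Given $\vp$, linear algebra yields $i(\vp)$, the position of $\vp+\lambda_i\va_i$ in $W_{S-i}$, and $\sigma(\vp)$ with $\poly(m)$ operations.
\end{claimproof}

For example, let $m=1$ and $M=(2\ \ 3)$. The windows of the two bases are $\{b-1,b\}$ and $\{b-2,b-1,b\}$. With $\vg=(3,-2)$, the permutation is the single cycle $b\to b-3\to b-1\to b-4\to b-2\to b$.

Going once around a cycle gives a linear equation for the value at its starting point. Without the weights $y_j$, that value would cancel from the equation. With them, we can solve for it at the price of one power of $t$.

\begin{claim}\label{clm:solve}
Let $S$ be an extended basis and $1\le k\le n$. Given $T_{\vmu}$ modulo $t^{k+1}$ and the cycles of Claim~\ref{clm:cycles}, we can compute $f_{\vmu+\one_S}(\vp)$ modulo $t^k$ for all $\vp\in W_S$ with $\poly(m)\cdot nD$ operations.
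\end{claim}
\begin{claimproof}
Write $h=f_{\vmu+\one_S}$ and $\vg=\vg^S$. Let $\vp\in W_S$ and $i=i(\vp)$. Apply~\eqref{eq:pascal} with $\vnu=\vmu+\one_{S-i}$, at the point $\sigma(\vp)$ if $g_i>0$ and at the point $\vp$ if $g_i<0$. This gives
\begin{equation}\label{eq:step}
h(\sigma(\vp))=
\begin{cases}
y_i\,h(\vp)+f_{\vmu+\one_{S-i}}(\sigma(\vp))&\text{if }g_i>0,\\[2pt]
y_i^{-1}\big(h(\vp)-f_{\vmu+\one_{S-i}}(\vp)\big)&\text{if }g_i<0.
\end{cases}
\end{equation}
By Claim~\ref{clm:cycles}, in both cases the value of $f_{\vmu+\one_{S-i}}$ is an entry of $T_{\vmu}$.

Consider a cycle of length $L$ and a point $\vp$ on it. Let $\vgamma$ be the sum of the vectors $\sgn(g_i)\ve_i$ over the $L$ steps of the cycle. The cycle closes, so $M\vgamma=\zero$. Each index always occurs with the same sign, so $\norm{\vgamma}_1=L>0$. Hence $\vgamma$ is a nonzero multiple of $\vg$, and $\langle\vc,\vgamma\rangle\ne0$ by Claim~\ref{clm:weights}.

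Composing~\eqref{eq:step} around the cycle gives
\[
h(\vp)=\vy^{\vgamma}h(\vp)+R,
\]
where $R$ is the result of running the $L$ steps from the starting value $0$. We compute $R$ modulo $t^{k+1}$ with $\Oh(nL)$ operations. Split $\vgamma=\vgamma^+-\vgamma^-$ into its positive and negative parts. Then
\[
\big(\vy^{\vgamma^-}-\vy^{\vgamma^+}\big)\,h(\vp)=\vy^{\vgamma^-}R.
\]
The first factor is a polynomial of degree at most $L$ whose lowest term is $-\langle\vc,\vgamma\rangle t\ne0$. We compute this factor and the right-hand side modulo $t^{k+1}$, cancel $t$, and perform power series division. This yields $h(\vp)$ modulo $t^k$ with $\Oh(nL)$ operations. All divisions by $\langle\vc,\vgamma\rangle$ are exact, because $h(\vp)\in\Z[t]$.

A second pass of~\eqref{eq:step} gives the other values on the cycle. The lengths of the cycles add up to $|W_S|\le(m+1)D$.
\end{claimproof}

\begin{claim}\label{clm:update}
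Let $j\in[N]$ and $1\le k\le n$. Given $T_{\vmu}$ modulo $t^{k+1}$ and the cycles of all extended bases, we can compute $T_{\vmu+\ve_j}$ modulo $t^k$ with $\poly(m)\cdot n\binom NmD$ operations.
\end{claim}
\begin{claimproof}
Apply Claim~\ref{clm:solve} to every extended basis that contains $j$. There are at most $\binom{N-1}m$ of them. Now let $B$ be a basis and $\vp\in W_B$. We need $f_{\vmu+\ve_j+\one_B}(\vp)$.

If $j\notin B$, this equals $f_{\vmu+\one_{B+j}}(\vp)$. We have just computed it, since $W_B\subseteq W_{B+j}$.

If $j\in B$, let $\phi$ be the linear form with $\phi(\va_j)=1$ and $\phi(\va_i)=0$ for all $i\in B-j$. Applying $\phi$ to~\eqref{eq:moment} with $\vnu=\vmu+\one_B$ gives
\begin{equation}\label{eq:pivot}
(\mu_j+1)\,f_{\vmu+\ve_j+\one_B}(\vp)=\phi\big(\vp+M(\vmu+\one_B)\big)\,f_{\vmu+\one_B}(\vp)-\sum_{l\notin B}\mu_l\,\phi(\va_l)\,f_{\vmu+\one_{B+l}}(\vp).
\end{equation}
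Each $B+l$ is an extended basis that contains $j$, and $\vp\in W_{B+l}$. So the right-hand side is known modulo $t^k$, and we divide by $\mu_j+1>0$. Multiplying~\eqref{eq:pivot} by $\det M_B$ keeps the computation in the integers. Once $M\vmu$ has been computed, this takes $\poly(m)\cdot nN$ operations per entry. At most $\binom{N-1}{m-1}D=\frac mN\binom NmD$ entries have $j\in B$.
\end{claimproof}

It remains to initialize the table. We have $f_{\one_B}(\vp)=\vy^{\vx}$ if $\vx\coloneqq M_B^{-1}\vp$ is a nonnegative integer vector, and $f_{\one_B}(\vp)=0$ otherwise. By Claim~\ref{clm:generic}, the first case occurs for at most one $\vp\in W_B$. Expanding the $m$ factors of $\vy^{\vx}$ by the binomial theorem and multiplying them modulo $t^{n-m+1}$ takes $\Oh(mn^2)$ operations. So $T_{\zero}$ modulo $t^{n-m+1}$ costs $\poly(m)\cdot n^2\binom NmD$ operations.

\begin{algorithm}[ht]
\caption{Counting for pointed matrices}\label{alg:main}
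\KwIn{A pointed matrix $A$ of rank $m$ and a vector $\vb\in\Z^m$}
\KwOut{$|\ILP(A,\vb)|$}
Compute $M$, $\vn$, $D$, the weights $\vc$ and a basis $B_0$\;
Compute the windows of all bases and the cycles of all extended bases\;
Set $\vmu\gets\zero$ and compute $T_{\zero}$ modulo $t^{n-m+1}$\;
\For{$k=n-m,\ldots,1$}{
Pick $j$ with $\mu_j<(\vn-\one_{B_0})_j$\;
Compute $T_{\vmu+\ve_j}$ modulo $t^k$ by Claim~\ref{clm:update} and set $\vmu\gets\vmu+\ve_j$\;
}
\Return{the constant term of the entry of $T_{\vmu}$ indexed by $(B_0,\vb)$}\;
\end{algorithm}

Algorithm~\ref{alg:main} puts the steps together. Since $\norm{\vn-\one_{B_0}}_1=n-m$, the loop ends with $\vmu=\vn-\one_{B_0}$ and with $T_{\vmu}$ known modulo $t$. The entry indexed by $(B_0,\vb)$ is then $f_{\vn}(\vb)$, so the output is correct. The first two lines cost $\Oh(mn\log n)+\poly(m)\cdot N\binom NmD$ operations. The initialization and the $n-m$ updates cost $\poly(m)\cdot n^2\binom NmD$ in total.
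\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:general}

If $A$ is not pointed, the answer is $0$ or $\infty$, and we only have to decide feasibility. We do this with one call to Lemma~\ref{lem:pointed}, after reversing some columns. The notation is that of Section~\ref{sec:pointed}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $A$ has zero columns, we delete them and at the end replace a nonzero answer by $\infty$. So assume that all columns are nonzero.

Let $\mathcal C\coloneqq\{\vx\in\R^N_{\ge0}:M\vx=\zero\}$. The support of an extreme ray of $\mathcal C$ is a minimal dependent set of columns, and every such set lies in an extended basis. Hence $\mathcal C$ is generated by those vectors $\pm\vg^S$ that are nonnegative. Let $\vu\in\mathcal C\cap\Z^N$ be their sum and let $J\coloneqq\supp\vu$. Every vector of $\mathcal C$ is supported in $J$.

If $J=\emptyset$, then $A$ is pointed and Lemma~\ref{lem:pointed} applies. Otherwise we can add multiples of $\vu$ to any solution of $M\vx=\vb$. So $|\ILP(A,\vb)|$ is $\infty$ if $\ILP(M,\vb)\ne\emptyset$, and $0$ if not.

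For $j\in J$, choose $s_j\in\{-1,1\}$ so that the first nonzero entry of $s_j\va_j$ is positive. For $j\notin J$, let $s_j=1$. Define
\[
M'\coloneqq(s_1\va_1\ \cdots\ s_N\va_N),\qquad K\coloneqq m!\,\Delta^m(\norm{\vb}_\infty+N),\qquad \vb'\coloneqq\vb+K\sum_{j\in J}s_j\va_j.
\]

\begin{claim}\label{clm:flip}
The matrix $M'$ is pointed, and $\ILP(M,\vb)\ne\emptyset$ if and only if $\ILP(M',\vb')\ne\emptyset$.
\end{claim}
\begin{claimproof}
Suppose that $M'\vx'=\zero$ and $\vx'\ge\zero$. The vector with entries $s_jx'_j$ lies in the kernel of $M$ and is nonnegative outside $J$. Adding a large multiple of $\vu$ moves it into $\mathcal C$, so $\vx'$ is supported in $J$. The columns of $M'$ indexed by $J$ are lexicographically positive, and therefore $\vx'=\zero$.

For the second statement, substitute $x'_j=K+s_jx_j$ for $j\in J$ and $x'_j=x_j$ for $j\notin J$. This is a bijection between the integer solutions of $M\vx=\vb$ and those of $M'\vx'=\vb'$. If $\vx'\ge\zero$, then $\vx$ is nonnegative outside $J$, and adding a large multiple of $\vu$ gives a point of $\ILP(M,\vb)$.

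Conversely, let $\vx\in\ILP(M,\vb)$. By the theorems of Minkowski--Weyl and Carath\'eodory, we can write $\vx=\vv+\sum_{i=1}^N\alpha_i\vg_i$. Here $\vv$ is a convex combination of basic feasible solutions, $\alpha_i\ge0$, and each $\vg_i$ is a nonnegative vector of the form $\pm\vg^S$. Cramer's rule gives $\norm{\vv}_\infty\le m!\,\Delta^{m-1}\norm{\vb}_\infty$ and $\norm{\vg_i}_\infty\le m!\,\Delta^m$. So $\vx-\sum_i\lfloor\alpha_i\rfloor\vg_i$ is a point of $\ILP(M,\vb)$ with entries at most $K$. The substitution maps it into $\ILP(M',\vb')$.
\end{claimproof}

The matrix $M'$ has rank $m$, at most $N$ distinct columns, and the same value of $D$ as $A$. Applying Lemma~\ref{lem:pointed} to $(M',\vb')$ therefore decides feasibility with $\poly(m)\cdot n^2\binom NmD$ operations. The other bounds in the theorem follow from
\[
\binom NmD\le\Big(\frac{eN}{m}\Big)^m(\sqrt m\Delta)^m=\Big(\frac{eN\Delta}{\sqrt m}\Big)^m,
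\]
together with $N\le(2\Delta+1)^m$ and $\poly(m)\cdot(e/\sqrt m)^m=\Oh(1)$.
\end{proof}

\paragraph{Running Time Bound.}
Put $\ell\coloneqq m\log(2n\Delta)+\log(1+\norm{\vb}_\infty)$. We check that every integer in the computation has $\Oh(n\ell)$ bits. Since $\log(1+\norm{\vb'}_\infty)=\Oh(\ell)$, it suffices to consider the pointed case.

The weights, the minors, the cycle lengths and the coordinates of the window points are all at most $2^{\Oh(\ell)}$ in absolute value. If $\vp$ lies in a window, the same holds for the coordinates of every $\vx\in\ILP(M,\vp)$, because $\vx$ is a convex combination of basic solutions. The vector $\vbeta$ and the linear algebra on $m\times m$ matrices involve numbers with $\Oh(m\ell)$ bits.

For $\vgamma\in\Z^N$, the coefficient of $t^i$ in $\vy^{\vgamma}$ has absolute value at most $(\norm{\vgamma}_1\norm{\vc}_\infty)^i$. The algorithm uses $f_{\vnu}(\vp)$ only for $\norm{\vnu}_1\le n$, and this polynomial is a sum of $2^{\Oh(n\ell)}$ terms $\vy^{\vx}$. So its coefficients up to degree $n$ have $\Oh(n\ell)$ bits. In Claim~\ref{clm:solve}, the partial results in the computation of $R$ are truncations of $h(\sigma^r(\vp))-\vy^{\vgamma'}h(\vp)$ with $\norm{\vgamma'}_1\le L$, so they obey the same bound. Every other intermediate value is a sum of at most $n+1$ products of a constant number of such numbers. With fast integer arithmetic, the bit complexity is thus the bound of Theorem~\ref{thm:main} times $\widetilde\Oh(n\ell)$.

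\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We first show that counting all solutions lets us count them by the size of their support. We then encode 3-SAT as a question about the smallest support.

\begin{lemma}\label{lem:support}
Let $A\in\{0,1\}^{m\times n}$ have no zero column. For all $k$, the number of $\vw\in\ILP(A,\vb)$ with $|\supp\vw|=k$ can be computed in polynomial time from the answers to $(n+1)^2$ counting instances. Each of them has a $0/1$ matrix with $m+1$ rows and at most $n(n+2)$ columns.
\end{lemma}
\begin{proof}
For $r\in\{0,\ldots,n\}$ and $\lambda\in\{1,\ldots,n+1\}$, count the solutions $\vx,\vz^1,\ldots,\vz^\lambda\in\Z^n_{\ge0}$ of
\begin{equation}\label{eq:copies}
A\vx+\sum_{i=1}^\lambda A\vz^i=\vb,\qquad\sum_{i=1}^\lambda\sum_{j=1}^nz^i_j=r.
\end{equation}
Grouping them by $\vz=\sum_i\vz^i$ shows that their number is
\[
P_r(\lambda)=\sum_{\substack{\vx,\vz\in\Z^n_{\ge0}\\A(\vx+\vz)=\vb,\ \norm{\vz}_1=r}}\ \prod_{j=1}^n\binom{z_j+\lambda-1}{z_j}.
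\]
This is a polynomial in $\lambda$ of degree at most $r$, so interpolation gives $P_r(-1)$. Now $\binom{z-2}z$ equals $1$ for $z=0$, equals $-1$ for $z=1$, and vanishes for $z\ge2$. Setting $\vw=\vx+\vz$, we obtain
\[
(-1)^rP_r(-1)=\sum_{\vw\in\ILP(A,\vb)}\binom{|\supp\vw|}r.
\]
For $r=0,\ldots,n$, these equations form a triangular system with unit diagonal in the desired numbers.
\end{proof}

We also need the rearrangeability of the Bene\v{s} network~\cite{Ben}. It says that every permutation of $\{0,1\}^d$ is a product of $2d-1$ permutations, each of which changes only one fixed coordinate, and that each coordinate is used at most twice. The product can be found in time $\poly(2^d)$. Each factor uses an edge of the hypercube at most once in each direction, which gives the following form.

\begin{lemma}[Bene\v{s}~\cite{Ben}]\label{lem:benes}
Given a permutation $\pi$ of the vertices of the $d$-dimensional hypercube, we can find in time $\poly(2^d)$ a walk from $v$ to $\pi(v)$ for each vertex $v$, such that the walks together traverse each edge at most four times.
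\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varphi$ be a formula with $s\ge2$ clauses. By repeating literals, we may assume that each clause has exactly three occurrences of variables. Let $k=2^d$ be the least power of two with $k^2\ge s$, and repeat clauses until there are $k^2$ of them. Place $k$ clauses at each vertex of the $d$-dimensional hypercube, and put $q\coloneqq12k$.

A \emph{labeling} assigns a string in $\{0,1\}^q$ to each edge of the hypercube. Its \emph{view} at a vertex $v$ is the $d\times q$ matrix whose $i$-th row is the label of the edge at $v$ in direction $i$.

\begin{claim}\label{clm:views}
In time $2^{\Oh(kd)}$ we can compute sets $R_v\subseteq\{0,1\}^{d\times q}$ such that $\varphi$ is satisfiable if and only if some labeling has its view at $v$ in $R_v$ for every vertex $v$.
\end{claim}
\begin{claimproof}
Order the occurrences of each variable cyclically. For each occurrence $o$ with successor $o'$, create a demand from the vertex of $o$ to the vertex of $o'$. Every vertex is the source of $3k$ demands and the target of $3k$ demands. By K\H{o}nig's edge coloring theorem, the demands split into $3k$ permutations of the vertices. Route each of them by Lemma~\ref{lem:benes}. Every edge is traversed at most $q$ times, so each traversal can be given its own position in the label of that edge.

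Suppose we are given a labeling and a truth value for each occurrence. The demand from $o$ to $o'$ then yields a sequence of bits: the value of $o$, the bits of the successive traversals, and the value of $o'$. We require consecutive bits to be equal. Each such equality involves only edges and occurrences at one vertex of the walk, and we assign it to that vertex. Let $R_v$ consist of the views for which some values of the $3k$ occurrences at $v$ satisfy both the clauses at $v$ and the equalities assigned to $v$. We list $R_v$ by brute force.

A satisfying assignment gives a suitable labeling, by writing the value of each variable along the walks of its demands. Conversely, if all views are accepted, the equalities force all occurrences of a variable to have the same value. These values satisfy $\varphi$.
\end{claimproof}

Number the $kd/2$ edges by $0,1,2,\ldots$. We form $G\coloneqq k+kd$ \emph{groups}. Each group has a positive \emph{target} and a set of \emph{patterns} in $\{0,1\}^{d\times q}$.
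\begin{itemize}
\item Each vertex $v$ has one group, with target $\sum_{e\ni v}5^e$. If $v$ has even Hamming weight, its patterns are the matrices in $R_v$. If $v$ has odd weight, they are the entrywise complements of these matrices.
\item Each edge $e$ has two groups, both with target $5^e$. If $e$ has direction $i$, their patterns are all matrices whose $i$-th row is zero.
\end{itemize}
The matrix $A$ has a \emph{selector row} for each group and a \emph{data row} for each $(i,r)\in[d]\times[q]$. It has one column for each pattern of each group. This column has a $1$ in the selector row of its group, zeros in the other selector rows, and the pattern in the data rows. The right-hand side of a selector row is the target of its group. The right-hand side of the data row $(i,r)$ is
\[
\sum_{e\text{ in direction }i}5^e\;+\sum_{e\text{ not in direction }i}2\cdot5^e.
\]

\begin{claim}\label{clm:encoding}
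The formula $\varphi$ is satisfiable if and only if $\ILP(A,\vb)$ contains a vector whose support has size $G$.
\end{claim}
\begin{claimproof}
The selector rows force at least one nonzero variable in every group. A solution with support of size $G$ therefore chooses one pattern in each group and gives its variable the target of the group. Denote the chosen patterns by $\rho^v$ for a vertex $v$, and by $\rho^{e,1},\rho^{e,2}$ for an edge $e$. The left-hand side of the data row $(i,r)$ is
\[
\sum_{e=\{u,v\}}5^e\,\big(\rho^u+\rho^v+\rho^{e,1}+\rho^{e,2}\big)_{i,r}.
\]
Each coefficient of $5^e$ lies in $\{0,\ldots,4\}$, so the row holds if and only if it holds digit by digit.

If $e=\{u,v\}$ is not in direction $i$, its digit must be $2$. Whatever $\rho^u$ and $\rho^v$ are, this can be arranged by choosing the entries $(i,r)$ of $\rho^{e,1}$ and $\rho^{e,2}$, which affect no other digit or row. If $e$ is in direction $i$, the condition is $\rho^u_{i,r}+\rho^v_{i,r}=1$. Exactly one of $u$ and $v$ has odd weight, so this says that the views chosen from $R_u$ and $R_v$ agree on bit $r$ of the label of $e$. Thus a solution with support of size $G$ exists exactly when a labeling as in Claim~\ref{clm:views} exists.
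\end{claimproof}

The $0/1$ matrix $A$ has $G+dq=\Oh(\sqrt s\log s)$ rows and at most $G\cdot2^{dq}=2^{\Oh(\sqrt s\log s)}$ columns, none of them zero. The entries of $\vb$ have $\Oh(\sqrt s\log s)$ bits. By Lemma~\ref{lem:support} and Claim~\ref{clm:encoding}, we can decide $\varphi$ with $2^{\Oh(\sqrt s\log s)}$ counting queries. Each query has $\Oh(\sqrt s\log s)$ rows and size $2^{\Oh(\sqrt s\log s)}$, and we remove its dependent rows before asking it. With the assumed algorithm, the total time is
\[
2^{\Oh((\sqrt s\log s)^{2-\eps})}\le2^{\Oh(s^{1-\eps/2}\log^2s)}.
\]
A CNF formula of length $L$ can be turned into an equisatisfiable 3-CNF formula with $\Oh(L)$ clauses, so SH fails.
\end{proof}

\section{Conclusion}

Counting the solutions of an integer program is fixed-parameter tractable in $m$ and $\Delta$. Under SH, the optimal dependence on $m$ for $0/1$ matrices has a quadratic exponent, up to a factor $m^{o(1)}$. In contrast, feasibility has exponent $\Oh(m\log m)$. Rohwedder and W\k{e}grzycki~\cite{RW} study the hypothesis that a nearly quadratic exponent is also necessary for integer programs with bounded variables. Our reduction relies on exact counts and does not prove that hypothesis.

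Fixed-parameter tractability extends to binary variables. For an arbitrary $A$, drop $\vx$ from~\eqref{eq:copies}. The resulting system has $m+1$ rows and $N$ distinct columns, and its number of solutions is again a polynomial in $\lambda$ of degree at most $r$. The value of this polynomial at $-1$ is $(-1)^r$ times the number of $\vz\in\{0,1\}^n$ with $A\vz=\vb$ and $\norm{\vz}_1=r$. So Theorem~\ref{thm:main} also counts the binary solutions, with $n^{\Oh(1)}(2\Delta+1)^{\Oh(m^2)}$ operations.

One factor $n$ in Theorem~\ref{thm:main} is the number of updates, and the other is the precision in $t$. We leave open whether their product can be reduced to $(n/N)^{\Oh(1)}$ times logarithmic factors. This would match~\eqref{eq:ddhsw} for constant $m$ and distinct columns as well.

\paragraph{AI Disclosure.}
This paper was written by an AI system. The algorithm has not been implemented, and the proofs have not been checked by a proof assistant.

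\end{document}
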